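\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\hb}{\mathfrak h}
\newcommand{\bS}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\Gr}{{\mathcal G}raphs}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\sc Almost full embeddings of the category of graphs
beyond cotorsion-free rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

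\begin{document}
\maketitle

\begin{abstract}
A functor $G$ from graphs to modules over a commutative ring $R$ is an almost
full embedding if it induces isomorphisms
$$R[\Hom_{\Gr}(X,Y)]\longrightarrow\Hom_R(GX,GY).$$
G\"obel and Prze\'zdziecki constructed one for every cotorsion-free ring. We
prove that a noetherian ring admits one if and only if it has no associated
prime $\p$ for which $R/\p$ is a complete local ring of dimension at most one.
We also determine the integrally closed domains of finite Krull dimension which
admit one. Both answers are instances of a single criterion. This criterion is
necessary over every commutative ring, but we show that it is not sufficient
for all one-dimensional domains.
\end{abstract}

\section{Introduction}

We determine the commutative noetherian rings $R$ over which the category of
graphs has an \emph{almost full embedding} into the category of $R$-modules.
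This means a functor $G$ for which the natural maps
$$R[\Hom_{\Gr}(X,Y)]\longrightarrow\Hom_R(GX,GY)$$
are bijective. Here a graph is a set with a binary relation, and $R[S]$ is the
free module on the set $S$. Consider the following conditions on a commutative
ring $R$.
\begin{itemize}
\item[(a)] For every $R$-algebra $A$ there is a full and faithful $R$-linear
functor from the right $A$-modules which are free over $R$ to the $R$-modules.
\item[(b)] There is an almost full embedding of graphs into $R$-modules.
\item[(c)] There are faithful $R$-modules $M_1,\dots,M_4$ with
$\Hom_R(M_i,M_j)=0$ for $i\ne j$.
\item[(d)] $\Hom_R(V,R)=0$ for every $R$-algebra $V$ which is a field or a
maximal valuation domain of rank one.
\end{itemize}
We show that each condition implies the next one, and that \emph{all four are
equivalent if $R$ is noetherian, or an integrally closed domain of finite Krull
dimension} (Theorems~\ref{noetherian} and~\ref{normal}). For noetherian $R$
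they say that no associated prime $\p$ has $R/\p$ complete local of dimension
at most one. Thus the embedding exists over $k[[x,y]]$, over
$\mathbb Z_p[[x]]$ and over the valuation ring of $\mathbb C_p$. It also exists
over every valuation domain whose quotient field is not countably generated as
a module, even a maximal one (Corollary~\ref{domains}). All proofs are in ZFC.

The argument has a formal part and a part which depends on the ring. In
Section~\ref{axioms} we state two axioms about a sequence of modules, and in
Section~\ref{formal} we derive (a) and (b) from them (Main Theorem~\ref{main}).
No realization of an algebra as an endomorphism algebra is assumed in the
axioms. Section~\ref{applications} verifies them for the rings above.

One would like (d) to characterize (b) over all commutative rings. It does not:
Section~\ref{appendix} gives a one-dimensional local domain which satisfies (d)
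and fails (b). We do not have an intrinsic description of (b) for arbitrary
rings. For domains, Corollary~\ref{domains} shows where the undecided cases lie.

Full embeddings of graphs are a classical measure of the complexity of a
category \cite{PT}. The embedding into abelian groups is due to Prze\'zdziecki
\cite{P}, and Genevois and Paolini \cite{GeP} recently treated topological
groups. The work closest to ours is that of G\"obel and Prze\'zdziecki
\cite{GP}. They start from an object with a prescribed large endomorphism
algebra, and obtain (b) for cotorsion-free rings and for rings with four
suitable comaximal primes. A ring is cotorsion-free if
$\Hom_R(\widehat R,R)=0$, where $\widehat R$ is its completion in a Hausdorff
topology given by a countable multiplicative set $\bS$ of non-zero-divisors.
This hypothesis comes from the realization theorem of Corner and G\"obel
\cite{CG}, and it persists in later refinements such as \cite{GHS,AGS}. The
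rings listed above are local and are not cotorsion-free for any $\bS$. Our
construction covers the cotorsion-free rings as well
(Corollary~\ref{cotorsionfree}).

Several tools are borrowed. The passage from graphs to modules over a category
algebra is that of \cite{P,GP}, and we use the four submodule theorem of
G\"obel and May \cite{GM}. Distinguishing modules by stationary sets goes back
to Shelah \cite{Sh}. Branch elements in a completion, and the pigeonhole choice
of a branch, belong to the Black Box method \cite{CG,GT}. Fuchs \cite{F} used
uncountable cofinality to construct large indecomposable divisible modules over
valuation domains, and Section~\ref{uncountable} is in the same spirit. The
main new step is in Section~\ref{countable}: even if $R$ is complete, it may
embed in a module $H$ with $\Hom_R(\widehat H,H)=0$, and then $H$ can take over
the role of a cotorsion-free ring.

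\section{The axioms}\label{axioms}

\emph{Convention.} $R$ is a commutative ring with $1\neq0$. Modules, $\Hom$,
$\Ext$ and $\otimes$ are taken over $R$ unless another ring is indicated. Maps
act on the left.

A \emph{label} is a module $L$ with a distinguished element $e$. To
\emph{attach} $L$ to a module $Y$ at $y\in Y$ is to form
$(Y\oplus L)/R(y,-e)$. Any set of labels can be attached simultaneously in the
same way. If their distinguished elements have zero annihilators, then $Y$
embeds in the resulting module, and the quotient is the direct sum of the
corresponding modules $L/Re$.

\begin{definition}
A \emph{cell module} over a family $\mathcal L$ of labels is the colimit of a
sequence $Y^0\to Y^1\to\cdots$, where $Y^0$ is free and $Y^{k+1}$ is obtained
by attaching a set of copies of members of $\mathcal L$ at elements of $Y^k$.
\end{definition}

We may also add a free summand at each step, since all these summands can be
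put into $Y^0$.

Our assumption is that there are labels $(L_n,e_n)$, $n<\omega$, such that:
\begin{itemize}
\item[L1] The annihilator of each $e_n$ is zero.
\item[L2] If $Y$ is a cell module over $\{L_m\mid m\neq n\}$, then $f(e_n)=0$
for every homomorphism $f:L_n\to Y$.
\end{itemize}

\section{From the axioms to the almost full embedding}\label{formal}

In this section we assume L1 and L2 and prove Main Theorem~\ref{main}. We need
the following case of the theorem of G\"obel and May \cite{GM}; see also
\cite[Section 4.3]{GP}.

\begin{theorem}\label{four}
For every infinite cardinal $\lambda$ there is a free module $F$ of rank
$\lambda$ with submodules $F^0,\dots,F^3$ such that all $F^j$ and $F/F^j$ are
free, and every endomorphism of $F$ preserving the four submodules is
multiplication by an element of $R$.
\end{theorem}

\begin{remark}\label{matrix}
Let $P$ and $P'$ be free modules. If $f:P\otimes F\to P'\otimes F$ maps
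$P\otimes F^j$ into $P'\otimes F^j$ for $j<4$, then $f=g\otimes1$ for some
$g:P\to P'$. Indeed, with respect to bases of $P$ and $P'$ the entries of $f$
are scalars by Theorem~\ref{four}. Evaluation on a basis element of $F$ shows
that each column has finitely many nonzero entries.
\end{remark}

Fix an $R$-algebra $A$, and reindex the labels as $(L_{k,j},e_{k,j})$ with
$k<\omega$ and $j<8$.

\begin{definition}\label{functor}
We define left $A$-modules $M_k$, starting with $M_0=A$. Given $M_k$, choose
$F_k$ as in Theorem~\ref{four} with an $R$-linear surjection
$\pi_k:F_k\to M_k$. Put $N_k=M_k\oplus(A\otimes F_k)$, and consider the
following direct summands of this $A$-module:
$$C_{k,j}=A\otimes F_k^j\ \ (j<4),\qquad C_{k,4}=A\otimes F_k,\qquad
C_{k,5}=M_k,$$
$$C_{k,6}=\text{the graph of }\ a\otimes x\mapsto a\pi_k(x),\qquad
C_{k,7}=N_k.$$
For every $j<8$ and $c\in C_{k,j}$, add to $N_k$ a copy of $A\otimes L_{k,j}$
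and identify $1\otimes e_{k,j}$ with $c$. Let $M_{k+1}$ be the resulting
$A$-module, and let $M=\colim M_k$. For a right $A$-module $P$ we put
$$\Phi P=P\otimes_AM.$$
\end{definition}

We abbreviate $P\otimes_AN$ to $PN$.

\begin{lemma}\label{structure}
Let $P$ be a right $A$-module which is free over $R$.
\begin{enumerate}
\item The maps $P=PM_0\to PN_0\to PM_1\to\cdots$ are injective, so that
$\Phi P$ is the union of these modules.
\item $PC_{k,j}$ is generated by images of $e_{k,j}$ under homomorphisms
$L_{k,j}\to\Phi P$.
\item There are submodules $D_{k,j}(P)$ such that $\Phi P/D_{k,j}(P)$ is a cell
module over the labels other than $L_{k,j}$, and
$D_{k,j}(P)\cap D_{k,7}(P)=PC_{k,j}$ for $j<7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $PN_k$ is the direct sum of $PM_k$ and the free module
$P\otimes F_k$. The module $PM_{k+1}$ is obtained from $PN_k$ by attaching
$L_{k,j}$ at the elements $p\otimes c$, where $p$ runs through an $R$-basis of
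$P$ and $c\in C_{k,j}$. These elements generate $PC_{k,j}$. With L1 this gives
(i) and (ii).

Let $D_{k,j}=D_{k,j}(P)$ be the sum of the images of these copies of $L_{k,j}$.
Then $D_{k,j}\cap PN_k=PC_{k,j}$, and the eight modules $D_{k,j}$ are
independent modulo $PN_k$. This gives the formula for the intersection. The
quotient $\Phi P/D_{k,j}$ arises from $PN_k/PC_{k,j}$ by adding free summands
and attaching labels other than $L_{k,j}$. Finally, $PN_k/PC_{k,j}$ is either
free or the direct sum of $PM_k$ and a free module, and $PM_k$ is built in
finitely many steps from the labels with first index less than $k$.
\end{proof}

\begin{lemma}\label{full}
If $P$ and $P'$ are right $A$-modules which are free over $R$, then $\Phi$
induces an isomorphism $\Hom_A(P,P')\cong\Hom(\Phi P,\Phi P')$.
\end{lemma}

\begin{proof}
Injectivity follows from Lemma~\ref{structure}(i). Let $f:\Phi P\to\Phi P'$ be
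a homomorphism. By L2 and Lemma~\ref{structure} we have
$f(PC_{k,j})\subseteq D_{k,j}(P')$ for all $j<8$. Since
$C_{k,j}\subseteq C_{k,7}$, it follows that
$$f(PC_{k,j})\subseteq D_{k,j}(P')\cap D_{k,7}(P')=P'C_{k,j}\qquad(j<7).$$
The cases $j\le4$ and Remark~\ref{matrix} show that $f$ acts on $P\otimes F_k$
as $g_k\otimes1$, where $g_k:P\to P'$ is $R$-linear. The cases $j=5,6$ and the
surjectivity of $\pi_k$ now give
$$f(p\otimes x)=g_k(p)\otimes x\qquad(p\in P,\ x\in M_k).$$
Taking for $x$ the image of $1\in M_0$, we see that every $g_k$ is the
restriction $g$ of $f$ to $P$. Taking $x=a\in M_0$, we get $g(pa)=g(p)a$. Hence
$g$ is $A$-linear and $f=\Phi g$.
\end{proof}

The next lemma is implicit in \cite{P,GP}.

\begin{lemma}\label{graphs}
There are an $R$-algebra $A$ and a functor $X\mapsto P_X$ from graphs to
nonzero right $A$-modules, free over $R$, which induces isomorphisms
$R[\Hom_{\Gr}(X,Y)]\cong\Hom_A(P_X,P_Y)$.
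\end{lemma}

\begin{proof}
Let $\Gamma$ be a skeleton of the category of at most countable graphs,
including the empty one. Let $A$ be its category algebra over $R$ with a unit
adjoined. It acts by precomposition on
$P_X=\bigoplus_{C\in\Gamma}R[\Hom_{\Gr}(C,X)]$. An $A$-homomorphism
$P_X\to P_Y$ is the same as a natural transformation between the corresponding
functors on $\Gamma^{op}$. As $P_X$ is the directed union of the $P_C$ over the
countable subgraphs $C\subseteq X$, the Yoneda lemma gives
$$\Hom_A(P_X,P_Y)\cong\varprojlim\nolimits_CR[\Hom_{\Gr}(C,Y)].$$
For a countably codirected diagram of sets $S_i$, the map
$R[\varprojlim S_i]\to\varprojlim R[S_i]$ is bijective
(\cite[Lemma 3.13]{P}, \cite[Section 3]{GP}). So the limit above is
$R[\Hom_{\Gr}(X,Y)]$.
\end{proof}

\begin{mtheorem}\label{main}
Suppose that $R$ has labels satisfying {\rm L1} and {\rm L2}. Then, for every
$R$-algebra $A$, the functor $\Phi$ is full and faithful on the right
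$A$-modules which are free over $R$. In particular there is a functor $G$ from
graphs to $R$-modules which induces natural isomorphisms
$$R[\Hom_{\Gr}(X,Y)]\overset{\cong}{\longrightarrow}\Hom_R(GX,GY),$$
and every $R$-algebra which is free as a module is the endomorphism algebra of
an $R$-module.
\end{mtheorem}

\begin{proof}
The first claim is Lemma~\ref{full}. For the others take $GX=\Phi P_X$ and the
module $\Phi A$.
\end{proof}

\subsection{When no embedding exists}

We now drop the axioms. Let $V$ be a maximal valuation domain with quotient
field $Q$ and maximal ideal $\m$. We recall that $V$ is pure-injective and that
every quotient module of $Q$ is injective \cite[Chapters IX and XIII]{FS}. In
rank one, maximality means that $Q$ is spherically complete. Complete discrete
valuation rings are examples.

\begin{lemma}\label{types}
Let $V$ be a field or a maximal valuation domain of rank one. If
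$N_1,\dots,N_4$ are nonzero $V$-modules, then $\Hom_V(N_i,N_j)\ne0$ for some
$i\neq j$.
\end{lemma}

\begin{proof}
The case of a field is clear. Otherwise say that $N\ne0$ has type 1 if it has a
simple submodule and a simple quotient. It has type 2 if some $sN\neq0$, with
$s\in V$, is torsion-free or divisible. It has type 3 in the remaining cases.
We find a nonzero map, in one direction or the other, between any two modules
$N,N'$ of the same type. For type 1 this is obvious.

For type 2 we may assume that $N$ and $N'$ are themselves torsion-free or
divisible, because $sN$ is both a quotient and a submodule of $N$. If one of
them, say $N$, is not divisible, then it has a pure submodule isomorphic to a
nonzero ideal. Hence $\Hom_V(N,V)\neq0$, and $\Hom_V(N,N')\neq0$ as $N'$ is
faithful. Suppose both are divisible. Since $Q=V[1/t]$ for $0\neq t\in\m$, they
contain nonzero modules $Q/I$ and $Q/I'$. These are direct summands, and $I$
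and $I'$ are comparable.

A module of type 3 is neither torsion-free nor divisible. If $\m$ is principal,
such a module has type 1. So here $\m=\m^2$. Moreover $\m$ annihilates neither
$N$ nor $N'$, and we can choose $b\in\m$ with $b^2N\ne0\ne b^2N'$. As $bN$ is
not divisible, some $x\in N$ has $bx\notin b^2N$. As $b^2N'$ is not
torsion-free, some $y\in N'$ has $b^2y\neq0=b^3y$. Let $I\subseteq b^2V$ be the
annihilator of $y$. The annihilator of $x+b^2N$ lies in $bV$, so
$x+b^2N\mapsto b^2+I$ extends to a nonzero map $N/b^2N\to Q/I$. Its image lies
in $b^{-2}I/I\subseteq V/I\cong Vy$.
\end{proof}

\begin{corollary}\label{necessary}
Over every commutative ring, {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow$%
{\rm(c)}$\Rightarrow${\rm(d)}.
\end{corollary}

\begin{proof}
The first implication follows from Lemma~\ref{graphs}, which does not use the
axioms. For the second, apply $G$ to the directed cycles of lengths $2,3,5,7$.

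Assume (c), and let $\phi:V\to R$ be a nonzero $R$-linear map with $V$ as in
(d). As $M_i$ is faithful, the $V$-linear map
$$V\otimes M_i\to\Hom(V,M_i),\qquad v\otimes x\mapsto(w\mapsto\phi(vw)x)$$
has a nonzero image $N_i$. For $i\neq j$ the module $\Hom_V(N_i,N_j)$ embeds in
$$\Hom_V(V\otimes M_i,\Hom(V,M_j))\cong\Hom(V,\Hom(M_i,M_j))=0.$$
This contradicts Lemma~\ref{types}.
\end{proof}

\section{Applications to particular classes of rings}\label{applications}

A \emph{scale} of length $\kappa$, where $\kappa$ is an infinite regular
cardinal, is a sequence $(s_\alpha)_{\alpha<\kappa}$ of non-zero-divisors of
$R$ such that
$$s_0=1,\qquad s_\beta\in s_\alpha^2R\ \text{ for }\alpha<\beta,\qquad
\bigcap\nolimits_\alpha s_\alpha R=0.$$
The rings with a scale of length $\omega$ are exactly the $\bS$-rings of
\cite{GP}: if $\bS=\{q_0,q_1,\dots\}$, put $s_{n+1}=s_n^2q_n$.

Every domain which is not a field has a scale. Start with $1$ and a nonzero
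nonunit, take squares at successor steps, and take a nonzero common multiple at
limit steps as long as one exists. When this stops, pass to a cofinal
subsequence of regular length.

A module is \emph{torsionless} if it embeds in a product of copies of $R$. Put
$$\hb(R)=\{c\in R\mid c\Ext^1(F,R)=0\text{ for every torsionless }F\}.$$
So $c\in\hb(R)$ if and only if multiplication by $c$ on $R$ extends to a map
$K\to R$ whenever $R\subseteq K$ and $K/R$ is torsionless. Since submodules of
free modules are torsionless, the ideal $\hb(R)$ annihilates $\Ext^2(N,R)$ for
every module $N$.

\begin{theorem}\label{labels}
Suppose that $R$ has a scale of uncountable length, or that $R$ has a scale of
length $\omega$ and $\hb(R)=0$. Then $R$ has labels satisfying {\rm L1} and
{\rm L2}. Hence {\rm(a)} and {\rm(b)} hold.
\end{theorem}

The two cases are Propositions~\ref{long} and~\ref{short}. In both we use that
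the ordinals of cofinality $\omega$ below an uncountable regular cardinal can
be split into disjoint stationary sets $E_n$, $n<\omega$.

\subsection{Application of uncountable scales}\label{uncountable}

Let $(s_\alpha)_{\alpha<\kappa}$ be a scale with $\kappa>\omega$, and choose
sets $E_n\subseteq\kappa$ as above. Let $T_n$ be the tree of those strictly
increasing sequences $\nu$ in $\kappa$ which are finite, or have length
$\omega$ and supremum in $E_n$. Write $\|\nu\|$ for the supremum of $\nu$, with
$\|\emptyset\|=0$. Let $L_n$ have generators $z_\nu$, $\nu\in T_n$, and
relations
$$(s_{\|\nu\|}/s_{\|\rho\|})\,z_\nu=z_\rho\qquad
(\rho\text{ an initial segment of }\nu).$$
Put $e_n=z_\emptyset$. The map $z_\nu\mapsto1/s_{\|\nu\|}$ into the total
quotient ring of $R$ shows that L1 holds.

\begin{lemma}\label{heights}
A cell module $Y$ over $\{L_m\mid m\ne n\}$ is the union of an ascending chain
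of submodules $Y_\gamma$, $\gamma<\kappa$, with the following properties.
\begin{enumerate}
\item $\bigcap_\alpha s_\alpha Y_\gamma=0$ for every $\gamma$.
\item If $y\in Y$ and $\delta\in E_n$, then $Ry\cap Y_\delta\subseteq Y_\gamma$
for some $\gamma<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
As generators of $Y$ we take a basis of $Y^0$ and the elements $z_\nu$,
$\nu\neq\emptyset$, of all attached copies. For each copy fix a finite set of
generators from earlier steps whose span contains the attaching point. The
\emph{predecessors} of $z_\nu$ are the members of this finite set and the
generators $z_\rho$ of the same copy with $\rho$ a proper initial segment of
$\nu$. Call a set of generators \emph{closed} if it contains the predecessors
of its members. As in Hill's lemma \cite{GT}, closed sets $U,U'$ satisfy
\begin{equation}\label{hill}
\langle U\rangle\cap\langle U'\rangle=\langle U\cap U'\rangle .
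\end{equation}

To check this, well-order the generators so that predecessors come first, and
adjoin them one at a time. A generator $z$ is adjoined subject to relations
$rz=\varphi_z(r)$, $r\in J_z$, where $\varphi_z$ is a homomorphism from an
ideal $J_z$ to the span of the predecessors of $z$. For a basis element of
$Y^0$ we have $J_z=0$. For $z=z_\nu$ the ideal $J_z$ is the ascending union of
the free modules $(s_{\|\nu\|}/s_{\|\rho\|})R$, with $\rho$ a proper initial
segment of $\nu$. Each step is thus a pushout of $J_z\subseteq R$, and $rz$
lies in the span of the earlier generators only if $r\in J_z$.

Now express an element of the left side of (\ref{hill}) both in $U$ and in
$U'$, and use induction on the last generator $z$ which occurs. We may assume
that $z\in U$. If also $z\in U'$, subtract a multiple of $z$ so that it
disappears from the second expression. In either case the coefficient of $z$ in
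the first expression then lies in $J_z$. So this term can be rewritten in the
predecessors of $z$, which belong to $U$. This proves (\ref{hill}).

Give the basis of $Y^0$ height $0$. Let the height of $z_\nu$ be the maximum of
$\|\nu\|$ and the heights in the finite set fixed for its copy. The generators
of height less than $\gamma$ form a closed set. Let $Y_\gamma$ be their span.

By induction on the steps of the construction, each such generator is carried
into $Y^0$ by a finite product of elements $s_\alpha$ with $\alpha<\gamma$. All
these products divide $s=s_{\gamma+\omega}$. Hence
$s_\alpha Y_\gamma\subseteq(s_\alpha/s)Y^0$ for $\alpha>\gamma+\omega$, and (i)
follows because $Y^0$ is free.

Again by induction on the steps, every $y$ lies in the span of a closed set $U$
which consists of finitely many generators and finitely many infinite branches
of attached copies. The supremum of such a branch is not in $E_n$. So for
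$\delta\in E_n$ the heights below $\delta$ which occur in $U$ are bounded below
$\delta$. Now (ii) follows from (\ref{hill}).
\end{proof}

\begin{proposition}\label{long}
The labels $(L_n,e_n)$ satisfy {\rm L2}.
\end{proposition}

\begin{proof}
Let $Y$ be as in Lemma~\ref{heights}, and suppose that $f:L_n\to Y$ has
$f(e_n)\neq0$. For each $\gamma$ choose $\alpha(\gamma)$ with
$f(e_n)\notin s_{\alpha(\gamma)}Y_\gamma$. Since $s_{\|\nu\|}z_\nu=e_n$, we
have $f(z_\nu)\notin Y_\gamma$ whenever $\|\nu\|\ge\alpha(\gamma)$.

As $E_n$ is stationary, there is a $\delta\in E_n$ which is closed under
$\gamma\mapsto\alpha(\gamma)$ and has $f(z_\nu)\in Y_\delta$ for all finite
$\nu$ with $\|\nu\|<\delta$. Take an infinite $\eta\in T_n$ with supremum
$\delta$. The elements $f(z_{\eta|i})$, $i<\omega$, lie in
$Rf(z_\eta)\cap Y_\delta$, but no $Y_\gamma$ with $\gamma<\delta$ contains all
of them. This contradicts Lemma~\ref{heights}(ii).
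\end{proof}

\subsection{Application of countable scales}\label{countable}

Let $(s_n)_{n<\omega}$ be a scale. We topologize every module $Y$ by the
submodules $s_nY$, so that all homomorphisms are continuous. Call $Y$
\emph{separated} if every $s_n$ acts injectively on it and $\bigcap_ns_nY=0$.
Torsionless modules are separated. If $Y$ is separated, then its completion
$\widehat Y=\varprojlim Y/s_nY$ is separated and complete in its own topology,
and the $s_n$ act injectively on $\widehat Y/Y$ \cite[Chapter 1]{GT}.

Assume that $\hb(R)=0$. For each $c\neq0$ choose a torsionless $F_c$ and a
class in $\Ext^1(F_c,R)$ which is not annihilated by $c$. Together these
classes give an extension
$$0\to R\to K\to\bigoplus\nolimits_cF_c\to0$$
whose class has zero annihilator. Thus every homomorphism $K\to R$ vanishes on
$1\in R$. Put $H^0=Re\cong R$, obtain $H^{k+1}$ by attaching $(K,1)$ at every
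element of $H^k$, and let $H=\bigcup_kH^k$. Then all $H^{k+1}/H^k$ are
torsionless, and $\Hom(H,R)=0$. Since $H$ is dense in $\widehat H$, we get
\begin{equation}\label{nodual}
\Hom(\widehat H,F)=0\quad\text{for every torsionless }F.
\end{equation}

Fix an infinite cardinal $\mu=\mu^{\aleph_0}\geq|H|$ and put $\lambda=\mu^+$. A
\emph{filtration} of a module $Z$ with $|Z|\le\lambda$ is a continuous
ascending chain $(Z_\delta)_{\delta<\lambda}$ of submodules of size at most
$\mu$ with union $Z$. Any two filtrations of $Z$ agree on a club. Below, $E$
and $E'$ denote stationary subsets of $\lambda$ consisting of ordinals of
cofinality $\omega$.

\begin{definition}\label{class}
Let $\CC(E)$ be the class of modules $Y$ such that:
\begin{enumerate}
\item $Y$ is separated;
\item $\Hom(\widehat H,Y)=0$;
\item every submodule $Z\subseteq Y$ with $|Z|\le\lambda$ has a filtration for
which $Z/Z_\delta$ is separated for all $\delta$ in the intersection of $E$
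with some club.
\end{enumerate}
\end{definition}

\begin{lemma}\label{closure}
The class $\CC(E)$ is closed under submodules and direct sums. If $Y$ is the
union of a chain $0=Y^0\subseteq Y^1\subseteq\cdots$ and all factors
$Y^{k+1}/Y^k$ satisfy {\rm(i)}, or {\rm(i)} and {\rm(ii)}, or
{\rm(i)--(iii)}, then so does $Y$.
\end{lemma}

\begin{proof}
Closure under submodules is clear. For direct sums only (iii) needs an
argument. A filtration as in (iii) induces one on every submodule, so it is
enough to treat $\bigoplus_{i<\lambda}Z^i$ with $|Z^i|\le\lambda$. Here we use
the filtration $\bigoplus_{i<\delta}Z^i_\delta$ and the diagonal intersection
of the clubs.

Consider a chain with separated factors. The $s_n$ act injectively on every
$Y/Y^k$. So an element of $Y^{k+1}\cap\bigcap_ns_nY$ lies in
$\bigcap_ns_nY^{k+1}$, hence in $Y^k$, and by descent it is zero. This proves
(i). In the same way each $Y/Y^k$ is separated, so $Y^k$ is closed in $Y$.

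For (ii) let $f:\widehat H\to Y$. By the Baire category theorem one of the
closed submodules $f^{-1}(Y^k)$ contains some $s_n\widehat H$. As $s_n$ acts
injectively on $Y/Y^k$, the image of $f$ lies in $Y^k$. Descent gives $f=0$.

For (iii) we may intersect the chain with $Z$, and so assume that $Z=Y$. Take
any filtration of $Y$. The images of $Y_\delta\cap Y^{k+1}$ form a filtration
of $Y^{k+1}/Y^k$. Hence, for all $\delta\in E$ in some club, all the modules
$Y^{k+1}/(Y^k+(Y_\delta\cap Y^{k+1}))$ are separated. They are the factors of a
chain with union $Y/Y_\delta$, which is therefore separated.
\end{proof}

In particular $H$ is separated, and (\ref{nodual}) shows that $R$ and $H/Re$
belong to $\CC(E)$. Note that (iii) is trivial for modules of size at most
$\mu$.

We now define the labels. A \emph{node} is a finite sequence $\nu$ of
quadruples
$(m_i,h_i,\alpha_i,\beta_i)\in\omega\times H\times\lambda\times\lambda$ with
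$$m_0<m_1<\cdots\qquad\text{and}\qquad
0<\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots.$$
A \emph{branch} is a sequence of length $\omega$ with the same properties. In
both cases we write $\|\nu\|=\sup_i\beta_i$. For $\delta<\lambda$ there are at
most $\mu$ nodes with $\|\nu\|<\delta$. Let $B$ be the direct sum of $H$ and
the free module with basis $g_{\nu,\alpha}$, where $\nu$ is a node and
$\|\nu\|<\alpha<\lambda$. For a node or a branch $\eta$ put
$$v_\eta=\sum\nolimits_is_{m_i}
\bigl(g_{\eta|i,\alpha_i}-g_{\eta|i,\beta_i}+h_i\bigr)\in\widehat B.$$
Let $B(E)$ be generated by $B$ and the $v_\eta$ for the branches with
$\|\eta\|\in E$, and put
$$L(E)=\{x\in\widehat B\mid s_nx\in B(E)\text{ for some }n\}.$$
The distinguished element of $L(E)$ is $e\in H$. Since
$L(E)\cap s_n\widehat B=s_nL(E)$, every such branch satisfies
\begin{equation}\label{tail}
v_\eta-v_{\eta|i}\in s_{m_i}L(E)\qquad(i<\omega).
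\end{equation}

\begin{lemma}\label{member}
If $E\cap E'=\emptyset$, then $L(E')/Re\in\CC(E)$.
\end{lemma}

\begin{proof}
Write $L=L(E')$. An element $x\in L$ has a coefficient in $\widehat R$ at each
$g_{\nu,\alpha}$. These coefficients lie in $R$, because this is so for
$x\in B(E')$ and the $s_n$ act injectively on $\widehat R/R$. Only countably
many of them are nonzero. Let $[x]$ be the set of the $\alpha$ for which some
$g_{\nu,\alpha}$ has a nonzero coefficient.

Write $s_nx=b+\sum r_\eta v_\eta$, with $b\in B$, finitely many distinct
branches $\eta$, and $r_\eta\neq0$. Distinct branches eventually pass through
distinct nodes. Hence $[x]$ contains almost all the ordinals $\alpha_i$ of each
$\eta$ which occurs.

If $[x]=\emptyset$, then no branch occurs, so $x\in B$ and in fact $x\in H$.
Thus $L/H$ is torsionless. By (\ref{nodual}) and Lemma~\ref{closure}, the
module $L/Re$ satisfies (i) and (ii).

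Let $L_\delta=\{x\in L\mid\sup[x]<\delta\}$ for $\delta>0$, and $L_0=H$. As
$\mu^{\aleph_0}=\mu$, this is a filtration. Let $\delta\in E$ and
$[x]\subseteq\delta$. Every branch occurring in $x$ has $\|\eta\|\le\delta$,
hence $\|\eta\|<\delta$ because $\delta\notin E'$. So $x\in L_\delta$. It
follows that the coefficients with $\alpha\ge\delta$ embed $L/L_\delta$ in a
product of copies of $R$. This proves (iii).
\end{proof}

\begin{lemma}\label{killing}
If $Y\in\CC(E)$, then every homomorphism $f:L(E)\to Y$ vanishes on $H$.
\end{lemma}

\begin{proof}
We may assume that $f$ is onto, so that $|Y|\le\lambda$. Call a node $\nu$
\emph{large} if $\alpha\mapsto f(g_{\nu,\alpha})$ takes $\lambda$ values, and
\emph{small} otherwise. We first show that some node has only small extensions,
itself included.

Suppose not. Fix a filtration of $Y$ and a club $C$ such that $Y/Y_\delta$ is
separated for $\delta\in E\cap C$. We claim:
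\begin{itemize}
\item[$(*)$] For every node $\nu$, $m<\omega$ and $\gamma<\lambda$ there is a
proper extension $\nu'$ of $\nu$ whose new entries have $m_i\geq m$, with
$\|\nu'\|>\gamma$ and $f(v_{\nu'})\notin Y_\gamma$.
\end{itemize}
Indeed, append to $\nu$ one entry with $m_i\ge m$ and $\beta_i>\gamma$, and
extend the result to a large node. Then append a last entry
$(m',0,\alpha,\beta)$, with $m'$ and $\alpha$ fixed. Since $s_{m'}$ acts
injectively on $Y$, the element $f(v_{\nu'})$ takes $\lambda$ values as $\beta$
varies, while $|Y_\gamma|\le\mu$.

Choose $\delta\in E\cap C$ with the following three properties, each of which
holds on a club. It is a limit point of $E\cap C$. If $\|\nu\|,\gamma<\delta$,
then $\nu'$ in $(*)$ can be found with $\|\nu'\|<\delta$. Finally,
$f(v_\nu)\in Y_\delta$ for all nodes with $\|\nu\|<\delta$.

Let $\gamma_n\in E\cap C$ increase to $\delta$. Using $(*)$, build an
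increasing sequence of nodes $\nu_n$ with $\gamma_n<\|\nu_n\|<\delta$ and
$f(v_{\nu_n})\notin Y_{\gamma_n}$. Once $\nu_n$ is chosen, separatedness of
$Y/Y_{\gamma_n}$ gives a $k_n$ with
$f(v_{\nu_n})\notin Y_{\gamma_n}+s_{k_n}Y$, and we require $m_i\geq k_n$ in all
later entries. The union $\eta$ of the $\nu_n$ is a branch with
$\|\eta\|=\delta$. By (\ref{tail}), $f(v_\eta)$ lies in no $Y_{\gamma_n}$, so
it is not in $Y_\delta$. But it is the limit of the elements $f(v_{\nu_n})$ of
the closed submodule $Y_\delta$. This is a contradiction.

So let $\rho$ be a node with only small extensions, and let $m$ exceed its
entries $m_i$. At a small node $\nu$ there are arbitrarily large $\alpha<\beta$
with $f(g_{\nu,\alpha})=f(g_{\nu,\beta})$. Choose $\delta\in E$ above
$\|\rho\|$ such that, for every small $\nu$ with $\|\nu\|<\delta$, such pairs
can be found in every final segment of $\delta$. Given any elements $h_i\in H$,
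$i\ge m$, we can extend $\rho$ by entries $(i,h_i,\alpha,\beta)$, one for each
$i\ge m$ and each using such a pair, to a branch $\eta$ with $\|\eta\|=\delta$.
By (\ref{tail}),
$$f(v_\eta)=f(v_\rho)+\sum\nolimits_{i\geq m}s_if(h_i).$$
So this series converges in $Y$. Every element of $\widehat H$ has the form
$h+\sum_{i\geq m}s_ih_i$ with $h,h_i\in H$. Hence the continuous extension
$\widehat H\to\widehat Y$ of $f|_H$ takes values in $Y$. It is zero by
Definition~\ref{class}(ii).
\end{proof}

\begin{proposition}\label{short}
If the stationary sets $E_n\subseteq\lambda$ are disjoint, then the labels
$(L(E_n),e)$ satisfy {\rm L1} and {\rm L2}.
\end{proposition}

\begin{proof}
L1 is clear. By Lemmas~\ref{closure} and~\ref{member}, every cell module over
$\{L(E_m)\mid m\ne n\}$ belongs to $\CC(E_n)$. Now apply Lemma~\ref{killing}.
\end{proof}

This completes the proof of Theorem~\ref{labels}.

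\subsection{Application to cotorsion-free and noetherian rings}

To apply Theorem~\ref{labels} we have to compute $\hb(R)$. The following lemma
holds over any $R$.

\begin{lemma}\label{cauchy}
Let $c\in\hb(R)$, let $I_0\supseteq I_1\supseteq\cdots$ be finitely generated
ideals, and let $a_n\in R$ satisfy $a_{n+1}-a_n\in I_n$. Then there is a
$z\in R$ with $z-ca_n\in I_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\theta>|R|$ be an infinite cardinal, and consider sequences of pairs
$(\alpha_i,\beta_i)$ with $\alpha_i<\beta_i<\theta$. Let $B$ be free on $e$ and
on elements $g_{\nu,\alpha}$, where $\nu$ is a finite sequence of this kind and
$\alpha<\theta$. For every such sequence $\eta$ of length $\omega$, add to $B$
a copy $P_\eta$ of the product $R^\omega$, and identify its $i$-th unit vector
with $g_{\eta|i,\alpha_i}-g_{\eta|i,\beta_i}+e$. The resulting pushout $K$
contains $B$.

The coordinate functionals of the $g_{\nu,\alpha}$ extend to $K$: on each
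$P_\eta$ the extension is zero or, up to sign, one projection. Suppose that
they all vanish on $x=b+\sum x_\eta$, with $b\in B$ and $x_\eta\in P_\eta$.
Distinct $\eta$ eventually have distinct initial segments, so each $x_\eta$ has
finite support. Then $x\in B$, and so $x\in Re$. Thus $K/Re$ is torsionless,
and there is a $\psi:K\to R$ with $\psi(e)=c$.

Since $\theta>|R|$, we can choose $\eta$ recursively so that
$\psi(g_{\eta|i,\alpha_i})=\psi(g_{\eta|i,\beta_i})$ for all $i$. On $P_\eta$
we obtain a map $\phi:R^\omega\to R$ which sends every unit vector to $c$. Put
$z=ca_0+\phi((a_{i+1}-a_i)_i)$. Then $z-ca_n$ is the value of $\phi$ on a
sequence with entries in $I_n$. Such a sequence lies in $I_nR^\omega$, because
$I_n$ is finitely generated.
\end{proof}

\begin{corollary}\label{cotorsionfree}
If $R$ has a scale of length $\omega$, then $\hb(R)\widehat R\subseteq R$. In
particular, cotorsion-free rings have $\hb(R)=0$ and satisfy {\rm(a)} and
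{\rm(b)}.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{cauchy} with $I_n=s_nR$, and then Theorem~\ref{labels}.
\end{proof}

\begin{lemma}\label{associated}
Let $R$ be a noetherian ring in which no maximal ideal is associated. If the
annihilator of $c\in\hb(R)$ is a prime ideal $\p$, then $R/\p$ is a complete
local ring of dimension one.
\end{lemma}

\begin{proof}
Suppose that $\p$ lies in distinct maximal ideals $\m$ and $\m'$. Choose
$a_n\in\m^n$ with $1-a_n\in\m'^n$, and apply Lemma~\ref{cauchy} with
$I_n=(\m\m')^n$. We get $z\in\bigcap\m^n$ with $z-c\in\bigcap\m'^n$. By Krull's
intersection theorem, $uz=0=u'(z-c)$ for some $u\notin\m$ and $u'\notin\m'$.
Then $uu'\in\p$, which is impossible. So $\p$ lies in a unique maximal ideal
$\m$.

Next let $a_{n+1}-a_n\in\m^n$, and take $z$ with $z-ca_n\in\m^n$ for all $n$.
The ideal $cR_\m\cong R/\p$ is closed in $R_\m$, and by the Artin--Rees lemma
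its induced topology is its own $\m$-adic topology. Hence $(a_n)$ converges in
$R/\p$, and $R/\p$ is complete.

Finally suppose that $\dim R/\p\ge2$. Choose a non-zero-divisor $t\in\m$ and a
prime $\q$ minimal over $\p+tR$. By the principal ideal theorem there is an
$x\in\m\setminus\q$. Let $Z=R[1/t]/R$, and let $T$ be its injective hull. Every
element of $T$ is annihilated by a power of $t$. Hence $\Ext^i(T/Z,R[1/t])=0$
for all $i$, and
$$\Ext^1(T/Z,Z)\cong\Ext^2(T/Z,R).$$
This module is annihilated by $c$. So multiplication by $c$ on $Z$ extends to a
map $\beta:T\to Z$.

By the structure theorem for injective modules, $T=T'\oplus T''$, where $T'$ is
$x$-power torsion and $x$ acts bijectively on $T''$. Clearly $T'_\q=0$. Let
$U_n$ be the image under $\beta$ of $\{y\in T''\mid t^ny=0\}$. It lies in the
finitely generated module $t^{-n}R/R$, and $xU_n=U_n$. By Nakayama's lemma
$(U_n)_\m=0$, and so $(U_n)_\q=0$. Therefore $\beta_\q=0$ and $cZ_\q=0$. This
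says that the image of $c$ in $R_\q$ lies in $\bigcap_nt^nR_\q=0$, contrary to
$\p\subseteq\q$.
\end{proof}

\begin{theorem}\label{noetherian}
For a commutative noetherian ring $R$, each of the conditions {\rm(a)--(d)} is
equivalent to:
\begin{itemize}
\item[\rm(e)] $R$ has no associated prime $\p$ for which $R/\p$ is a complete
local ring of dimension at most one.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{necessary} it is enough to prove
(d)$\Rightarrow$(e)$\Rightarrow$(a). Let $\p$ violate (e). The normalization
$V$ of $R/\p$ is a field or a complete discrete valuation ring, and it is
finite over $R/\p$. So, as a module, it embeds in $R/\p$ and hence in $R$. Thus
(d) fails.

Assume (e). Then no associated prime is maximal. Choose a maximal ideal over
each associated prime, and by prime avoidance a non-zero-divisor $s$ in all the
chosen ideals. Every element $1-as$ is a non-zero-divisor, so
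$\bigcap_ns^nR=0$ by Krull's theorem. Hence $s_n=s^{2^n-1}$ is a scale. If the
ideal $\hb(R)$ were nonzero, it would contain an element with prime
annihilator, and Lemma~\ref{associated} would contradict (e). So
Theorem~\ref{labels} applies.
\end{proof}

\subsection{Application to integral domains}

\begin{lemma}\label{torsionfree}
Let $R$ be a domain with a scale of length $\omega$. If $c\in\hb(R)$, then
$c^2\Ext^1(F,R)=0$ for every torsion-free module $F$.
\end{lemma}

\begin{proof}
Let $N$ be obtained from $F$ by inverting all $s_n$. In the exact sequence
$$\Ext^1(N,R)\to\Ext^1(F,R)\to\Ext^2(N/F,R)$$
the last term is annihilated by $c$. All $\Ext^i(N,R/s_nR)$ vanish, and
$\widehat R$ is the kernel of a surjective endomorphism of $\prod_nR/s_nR$.
Hence $\Ext^1(N,\widehat R)=0$. So the first term is a quotient of
$\Hom(N,\widehat R/R)$, which $c$ annihilates by
Corollary~\ref{cotorsionfree}.
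\end{proof}

\begin{corollary}\label{domains}
Let $R$ be a domain which is not a field.
\begin{enumerate}
\item If $R$ has no scale of length $\omega$, then {\rm(a)} and {\rm(b)} hold.
This applies to valuation domains whose quotient field is not countably
generated as a module.
\item If $R$ has a scale of length $\omega$, then $\hb(R)=0$ if and only if
there is an almost full embedding $G$ such that every $GX$ contains a copy of
$R$ with torsion-free quotient.
\end{enumerate}
In particular {\rm(b)} can fail only if a single nonzero element annihilates
$\Ext^1(F,R)$ for all torsion-free $F$.
\end{corollary}

\begin{proof}
In (i) there is a scale of uncountable length, and Theorem~\ref{labels}
applies. In (ii) let $\hb(R)=0$. The modules $L(E)/Re$ are torsion-free, hence
so is $\Phi P_X/P_X$, and $P_X$ is a nonzero free module. Conversely, let $G$
be as stated and $0\neq c\in\hb(R)$. By Lemma~\ref{torsionfree} there are
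nonzero maps $GX\to R\subseteq GY$ for all $X$ and $Y$, which is absurd. The
last claim also follows from Lemma~\ref{torsionfree}.
\end{proof}

\begin{theorem}\label{normal}
Let $R$ be an integrally closed domain of finite Krull dimension. Each of the
conditions {\rm(a)--(d)} is equivalent to:
\begin{itemize}
\item[\rm(e$'$)] $R$ is not a field, and there is no maximal valuation domain
$(V,\m)$ of rank one with $\m\subseteq R\subseteq V$.
\end{itemize}
The same holds for every integrally closed domain with a prime of height one.
\end{theorem}

\begin{proof}
Clearly (d) implies (e$'$). Assume (e$'$), and let $Q$ be the quotient field.
Take a prime $\p$ of height one and $0\neq t\in\p$. Then $R_\p[1/t]=Q$. Choose
a valuation ring of $Q$ dominating $R_\p$, and localize it at the radical of
the ideal generated by $t$. This gives a valuation ring $(V,\m)$ of rank one
with $R\subseteq V$ and $t\in\m$. The elements $t^{2^n-1}$ form a scale of $R$.
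By Theorem~\ref{labels} and Corollary~\ref{necessary}, it remains to show that
$\hb(R)=0$. Suppose that $0\ne c\in\hb(R)$.

Let $0\neq x\in\m$. Every valuation ring of $Q$ contains $x$ or $x^{-1}$, and
$R$ is integrally closed, so $R[x]\cap R[x^{-1}]=R$. Thus the diagonal map
$R\to R[x]\oplus R[x^{-1}]$ has torsion-free cokernel. By
Lemma~\ref{torsionfree}, multiplication by $c^2$ extends along it. This means
that
$$c^2=r+r',\qquad rR[x]\subseteq R,\qquad r'R[x^{-1}]\subseteq R.$$
Here $r'\in\bigcap_nx^nV=0$, so $c^2x\in R$. We have shown that
$c^2\m\subseteq R$. Every element of $\m$ has a power in $c^2\m$, and therefore
$\m\subseteq R$.

Let $W$ be a maximal immediate extension of $V$. The $R$-module $W/V$ is
torsion-free, and $tV\subseteq R$. By Lemma~\ref{torsionfree}, the map
$V\to R$, $v\mapsto c^2tv$, extends to $W$. After tensoring with $Q$ we obtain
a nonzero bounded $Q$-linear functional on the spherically complete quotient
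field of $W$. A quotient of a spherically complete normed space by a closed
subspace is spherically complete, because nested sequences of balls can be
lifted \cite[Chapter 4]{vR}. So $Q$ is spherically complete and $V$ is maximal,
contrary to (e$'$).
\end{proof}

For example, the valuation ring of $\mathbb C_p$ satisfies (b), and the
valuation ring of its spherical completion does not.

\subsection{An appendix on the limits of the criterion}\label{appendix}

We construct a one-dimensional local domain which satisfies (d) but not (b).
Let $k=\mathbb F_2(u_1,u_2,\dots)$ and $k'=k(\sqrt{u_1},\sqrt{u_2},\dots)$. In
$k'[[t]]$ put $y_i=t^i\sqrt{u_i}$, and $y_w=\prod_{i\in w}y_i$ for finite sets
$w$ of positive integers. The series $\sum_wa_wy_w$ with $a_w\in k[[t]]$
converge and determine their coefficients. They form a $t$-adically complete
ring $S$. The square of each element of $S$ lies in $k[[t^2]]$, so $Q=S[1/t]$
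is a field.

The ring $\Lambda=S/tS$ consists of all formal sums $\sum a_wy_w$ with
$a_w\in k$, subject to $y_i^2=0$. Its nonunits have square zero. If
$0\neq f\in\Lambda$, then $y_nf\neq0$ for all large $n$. A graded analogue of
the first part of the next lemma is \cite[Example 4.7]{SS}.

\begin{lemma}\label{selfinjective}
The ring $\Lambda$ is self-injective, and $\Ext^1_S(F,S)=0$ for every
torsion-free $S$-module $F$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_n\otimes_k\Lambda'_n$, where $\Lambda_n$ is the
Frobenius algebra generated by $y_1,\dots,y_n$ and $\Lambda_n'$ consists of the
series in the other variables. Let $f\mapsto f^{(n)}$ be the retraction onto
$\Lambda_n$ which kills the nonunits of $\Lambda'_n$. Then
$\Lambda=\varprojlim\Lambda_n$ is linearly compact over $k$.

Let $\psi:I\to\Lambda$ be a homomorphism defined on an ideal. Let $f\in I^m$,
and let $g\in\Lambda^m$ be its image under $\psi$. Suppose that
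$g\notin\Lambda f$. As $\Lambda f$ is closed, we have
$g^{(n)}\notin\Lambda_nf^{(n)}$ for some $n$. Since $\Lambda_n$ is an injective
cogenerator over itself, some $a\in\Lambda_n^m$ has
$a\cdot f^{(n)}=0\ne a\cdot g^{(n)}$. The entries of $f-f^{(n)}$ and
$g-g^{(n)}$ are $\Lambda_n$-combinations of finitely many nonunits of
$\Lambda_n'$. These nonunits have square zero, so a longest nonzero product $h$
of them annihilates them all. Then $ha\cdot f=0\ne ha\cdot g$, which is
impossible.

Hence, for each finite subset of $I$, the elements of $\Lambda$ which induce
$\psi$ on it by multiplication form a nonempty closed affine subspace. By
linear compactness these subspaces have a common point, and Baer's criterion
applies.

If $tN=0$, then $\Ext^1_S(N,Q/S)\cong\Ext^1_\Lambda(N,t^{-1}S/S)=0$, because
$t$ acts surjectively on $Q/S$. Every nonzero ideal of $S$ contains a power of
$t$, so $Q/S$ is injective and $\Ext_S^2(-,S)=0$. Completeness gives
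$\Ext^1_S(F[1/t],S)=0$, and we conclude as in Lemma~\ref{torsionfree}.
\end{proof}

Each nonzero principal ideal of $\Lambda$ is linearly compact and has no socle.
So it has infinite dimension, and hence dimension $2^{\aleph_0}$, over the
countable field $k$. There are at most $2^{\aleph_0}$ such ideals. By
transfinite induction we can choose linearly independent elements, one from
each. Therefore some hyperplane of $\Lambda$ contains no nonzero ideal. Let
$J\subseteq S$ be its preimage, and put
$$R=k+tJ.$$
Then $t^2S\subseteq R$ and $tS\not\subseteq R$. The ring $R$ is integral over
$k[[t^2]]$. It is a one-dimensional local domain with quotient field
$Q=R[1/t^2]$, and its maximal ideal $\m=tJ$ satisfies $\m^4\subseteq t^2R$.

\begin{proposition}
The domain $R$ satisfies {\rm(d)}, but there is no almost full embedding of
graphs into $R$-modules.
\end{proposition}

\begin{proof}
Let $V$ be as in (d), and suppose that $\phi:V\to R$ has $\phi(v)\ne0$. Then
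$R\subseteq V$. The elements $y_n/t^n\in Q$ are integral over $R$, so they lie
in $V$. Hence $y_n\phi(v)\in t^nR\subseteq t^nS$ for all $n$. Write
$\phi(v)=t^ma$ with $a\in S\setminus tS$. Since $y_na\notin tS$ for large $n$,
we have a contradiction. This proves (d).

Suppose that an almost full embedding exists. Apply it to an infinite family of
graphs with no morphisms except the identities \cite{PT}. We get infinitely
many modules with endomorphism ring $R$ and no nonzero maps between distinct
ones. Each of them is torsion-free or divisible. Otherwise, as
$\m^4\subseteq t^2R$, it would have a simple submodule and a simple quotient,
and hence a nonzero endomorphism annihilated by $\m$.

A divisible module which is not torsion maps onto $Q$, and every divisible
module is generated by images of $Q$. So if two of our modules are divisible,
then both are torsion. On such modules $\Hom(Q/R,-)$ is full and faithful, with
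torsion-free values \cite{Ma}. In every case we thus find nonzero torsion-free
modules $M,M'$ with $\End M=R$ and $\Hom(M,M')=0$.

For $0\ne x\in M$ let $U_x=\{q\in Q\mid qx\in M\}$, a module containing $R$.
Suppose that $U_x\not\subseteq S$. Then $t^{-n}b\in U_x$ for some $n\geq1$ and
$b\in S\setminus tS$. Multiplying by $t^{n+1}S\subseteq R$ gives
$tbS\subseteq U_x$. By the choice of $J$ we have $J+bS=S$, and so
$tS\subseteq U_x$. If this happened for all $x$, then $tS$ would act on $M$,
contrary to $\End M=R$.

Hence $U_x\subseteq S$ for some $x$. Let $SM$ be the $S$-span of $M$ in
$Q\otimes M$. Since $t^2SM\subseteq M$, the rule $qx\mapsto t^2q$ maps
$SM\cap Qx$ into $S$. By Lemma~\ref{selfinjective} it extends to a map
$SM\to S$. Multiplying by $t^2$, we obtain a nonzero map $M\to R$. As $R$
embeds in $M'$, this contradicts $\Hom(M,M')=0$.
\end{proof}

\end{document}
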